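\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Star}{{\mathbb S}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Killed Brownian time processes and their governing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the whole space, iterated Brownian motion and the other Brownian time
processes are governed by a fractional Cauchy problem of order $1/2$.
Baeumer, Meerschaert and Nane asked for the governing equations in a
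subdomain. We answer this question in two parts. When the explored part
of the outer path is described by finitely many additional variables, the
killed law and the exit law are given by a well-posed, local, second order
boundary value problem. In the original variables there is no equation. In
every domain with nonpolar complement, the killed process satisfies no
linear equation of finite order in space, whatever memory kernels are
allowed in time. If the boundary has a tangent plane at a single point, it
satisfies no partial differential equation at all, linear or nonlinear, of
integer or fractional order in time.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which differential equations govern a Brownian time
process that is killed on leaving a domain. The best known of these
processes is the iterated Brownian motion (IBM) of Burdzy \cite{burdzy}, a
two-sided Brownian motion evaluated along an independent one-dimensional
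Brownian motion. Burdzy and Khoshnevisan \cite{bukh} derived it as a model
for diffusion in a crack, so that its exit time from a domain is the time a
particle needs to escape from a cracked solid. On the whole space, the law
of IBM solves a fourth order initial value problem \cite{AZ,deblassie}.
Baeumer, Meerschaert and Nane \cite{BMN} showed that this problem is
equivalent to a fractional Cauchy problem of order $1/2$. They ended their
paper by asking for the governing partial differential equations of
Brownian time processes on bounded subdomains.

Two earlier results bear directly on that question. DeBlassie
\cite{deblassie} proved that the survival probability of IBM in an interval
does not solve $\partial_tu=c\,\partial_x^4u$ for any $c>0$. This rules out
the obvious candidate and leaves all other equations open. Meerschaert,
Nane and Vellaisamy \cite{MNV} solved the fractional Cauchy problem in a
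bounded domain, and found the boundary conditions that make it equivalent
to a fourth order problem. Their solution describes a killed process whose
clock is an inverse stable subordinator. As we explain in Section 2, it
does not describe a Brownian time process killed at its first exit time,
because a Brownian clock can run backwards. Work on the true exit problem
\cite{bandeb,deblassie,nane} has obtained asymptotic results by
conditioning, without a governing equation.

Our answer has a positive part and a negative part. Both cover IBM,
Brownian time Brownian motion, and the excursion-based processes of Allouba
and Zheng \cite{AZ} built from finitely many outer paths. First we adjoin,
for each outer path, the length explored so far and the position reached.
In these variables a well-posed local boundary value problem gives both the
killed law and the exit law (Theorem \ref{govern}). For IBM it also yields
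the correct form of DeBlassie's equation, in which $\Delta^2$ is replaced
by $(\Delta_{x_1}-\Delta_{x_2})^2$ (Corollary \ref{ultra}). The Laplace
transform of the killed law is an infinite series of fractional resolvents
(Theorem \ref{series}).

Then we show that additional variables are unavoidable. A linear equation
in $(t,x)$, of finite order in space and with arbitrary memory kernels in
time, exists if and only if the complement of the domain is polar (Theorem
\ref{nomemory} and Corollary \ref{dichotomy}). Under a mild condition that
holds for all Lipschitz domains, the derivatives of the solution at almost
every point can be prescribed freely by a choice of initial data (Theorem
\ref{nopde}). This excludes time-dependent coefficients and nonlinear
equations as well. These obstructions occur in the interior of the domain,
so no choice of boundary conditions can remove them.

\section{Background}

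Throughout, Brownian motion has generator $\Delta$. Fix an integer $k\ge1$,
and let $\Star$ be the star formed by gluing $k$ copies of $[0,\infty)$ at
a vertex $o$. Write $a=(i,s)$ for the point at height $s$ on leg $i$. Let
$Y$ be Walsh's Brownian motion on $\Star$ with equal weights \cite{BPY}.
Its height is a reflected Brownian motion, and each excursion chooses a leg
uniformly at random. Its generator is $\partial_s^2$, with the Kirchhoff
condition that the $k$ outward derivatives at $o$ sum to zero. Let
$X^1,\dots,X^k$ be Brownian motions in $\rd$, independent of each other and
of $Y$. Under $\EE_x$ they all start at $x$, and $Y$ starts at $o$. The
Brownian time process is
\[
Z_t=X^i(s)\quad\text{when } Y_t=(i,s).
\]
For $k=1$ this is Brownian time Brownian motion, for $k=2$ it is IBM, and
in general it is the excursion-based process of \cite{AZ}. For every $k$
and suitable $f$, the function $u(t,x)=\EE_x[f(Z_t)]$ solves both
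\begin{equation}\label{free}
\partial_t^{1/2}u=\Delta u
\qquad\text{and}\qquad
\partial_tu=\frac{\Delta f}{\sqrt{\pi t}}+\Delta^2u
\end{equation}
with $u(0,\cdot)=f$, where $\partial_t^{1/2}$ is the Caputo derivative
\cite{AZ,BMN}.

Let $D\subset\rd$ be open. We call $D$ a domain if it is also connected.
Let $\tau_j\in[0,\infty]$ be the exit time of $X^j$ from $D$, and let
$\sigma$ be the exit time of $Z$. Then $\sigma$ is the first time at which
$Y$ reaches one of the points $(j,\tau_j)$. DeBlassie \cite{deblassie} based
his analysis of IBM on this observation, and we also start from it. From
now on
\begin{equation}\label{udef}
u(t,x)=\EE_x[f(Z_t);\,t<\sigma].
\end{equation}

\begin{remark}
The inverse $1/2$-stable subordinator at time $t$ has the same law as the
height $|Y_t|$, see \cite{BMN}. Hence the solution in \cite{MNV} of the
fractional Cauchy problem of order $1/2$ in $D$ equals
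$\EE_x[f(X^1(|Y_t|));\,|Y_t|<\tau_1]$. This tests only the present value of
the clock, and counts paths of $Z$ that have left $D$ and come back. In
\eqref{udef} those paths are discarded.
\end{remark}

Let $p_D(y,x,z)$ be the transition density at time $y$ of a Brownian motion
$X$ killed at its exit time $\tau$ from $D$. For $\re\nu>0$ put
\[
R_\nu(x,z)=\int_0^\infty e^{-\nu y}p_D(y,x,z)\,dy,
\qquad h_\nu(x)=\EE_x[e^{-\nu\tau}],
\]
and set $h_0=1$. Both functions are annihilated by $\Delta_x-\nu$, the
first for $x\ne z$. When $D=\rd$ we write $G_\nu(x-z)$ for $R_\nu(x,z)$.
For polar sets and regular boundary points we refer to \cite{PS}.

We use two classical facts. First, a solution of the heat equation that is
bounded by $1$ on $(-\delta^2,0]\times B(x,\delta)$ satisfies
\begin{equation}\label{caloric}
|\partial_x^\gamma v(0,x)|\le C^{|\gamma|+1}\gamma!\,\delta^{-|\gamma|},
\qquad C=C(d),
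\end{equation}
see \cite[Section 2.3.3]{evans}. For bounded Borel $\Psi$, the strong
Markov property shows that $v(r,x)=\EE_x[\Psi(r+\tau,X(\tau))]$ is a smooth
solution of
\begin{equation}\label{backward}
\partial_rv+\Delta_xv=0\qquad\text{on }\rr\times D.
\end{equation}
We can therefore apply \eqref{caloric} in one starting point at a time. It
follows that the expectation of a function, bounded by $1$, of the exit
times of several independent Brownian motions is jointly real analytic in
their starting points. It obeys \eqref{caloric} as long as the
$\delta$-balls around these points lie in $D$, with $C$ now depending also
on their number.

Second, every positive solution of $\Delta h=h$ on $\rd$ with $h(0)=1$ has
the form
\begin{equation}\label{CLrep}
h(x)=\int_{S^{d-1}}e^{\omega\cdot x}\,\pi_0(d\omega)
\end{equation}
for a probability measure $\pi_0$ on the unit sphere \cite{CL}.

\section{Main results}

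We begin with the governing problem. Suppose that leg $j$ has been explored
up to height $r_j$, and that the outer path is at $x_j$ there. Let
$\mathcal E$ be the set of triples $(a,\br,\bx)$ with
$\br\in(0,\infty)^k$, $\bx\in\overline D^{\,k}$, and $a=(i,s)$ for some
$0\le s\le r_i$. Call $a$ a \emph{tip} if $s=r_i$. For a function
$W(t,a,\br,\bx)$ consider the equations
\begin{align}
\partial_tW&=\partial_s^2W &&\text{if }0<s<r_i,\label{P1}\\
\textstyle\sum_{i=1}^k\partial_sW(t,(i,0),\br,\bx)&=0,\label{P2}\\
\partial_{r_i}W+\Delta_{x_i}W&=-f(x_i)\,\rho_i(t,\br,\bx)
 &&\text{if }s=r_i,\ x_i\in D,\label{P3}\\
W&=g(t,x_i)&&\text{if }s=r_i,\ x_i\in\partial D,\label{P4}
\end{align}
for $t>0$, with the initial condition
\begin{equation}\label{P5}
W(0,a,\br,\bx)=\varphi(a)\qquad\text{if $a$ is not a tip.}
\end{equation}
Here $\partial_{r_i}$ is the right derivative at fixed $s$. The
coefficients $\rho_i$ depend only on $D$ and $k$, and are specified below.
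A \emph{solution} is a bounded function on $[0,\infty)\times\mathcal E$,
continuous except possibly where $t=0$ and $a$ is a tip, for which these
derivatives exist and the equations hold. Condition \eqref{P3} is modelled
on the familiar reflection condition for a diffusion and its running
maximum, see for example \cite{PeSh}.

\begin{theorem}\label{govern}
Let $D$ be an open set all of whose boundary points are regular. Let $f$ be
bounded and locally Lipschitz on $D$, and let $g$ and $\varphi$ be bounded
and continuous on $[0,\infty)\times\partial D$ and $\Star$, respectively.
\begin{enumerate}
\item[(i)] If $f=g=0$, then \eqref{P1}--\eqref{P5} has a unique solution.
It has the form
$\int_\Star\Gamma(t,a,a';\br,\bx)\varphi(a')\,da'$, with a kernel $\Gamma$
that is continuous in $a'$. Put
$\rho_i(t,\br,\bx)=\Gamma(t,(i,r_i),(i,r_i);\br,\bx)$.
\item[(ii)] With these coefficients, \eqref{P1}--\eqref{P5} has a unique
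solution for all $f,g,\varphi$. It is nonnegative if the data are.
\item[(iii)] If $\varphi=0$, then for all $t>0$ and $x\in D$
\[
\lim_{\br\to0}W(t,o,\br,(x,\dots,x))
=\EE_x[f(Z_t);t<\sigma]+\EE_x[g(t-\sigma,Z_\sigma);\sigma\le t].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove uniqueness by a maximum principle. Let $F(t,\cdot)$ solve the heat
equation on $\rr$ with initial value $|\cdot|^{-1/2}$. It is even,
decreasing on $(0,\infty)$, and tends to infinity at $(0,0)$. Put
$B=12(d+1)$, and at $a=(i,s)$ define
\begin{multline*}
\Phi=(B+2)t+e^{-s}+B(\cosh s-1)e^{-r_i}\\
+\sum_{j=1}^k\Big(|x_j|^2+r_j+\frac B{r_j}+F(t,r_j-s)+F(t,r_j+s)\Big).
\end{multline*}
Then $\Phi>0$ and $(\partial_t-\partial_s^2)\Phi\ge1$. At the vertex,
$\partial_s\Phi=-1$ on each leg. At a tip,
\[
(\partial_{r_i}+\Delta_{x_i})\Phi
\le2d+1-B\Big(\frac{(1-e^{-r_i})^2}2+\frac1{r_i^2}\Big)
\le 2d+1-\frac B6=-1 .
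\]
Let $V$ be the difference of two solutions, and suppose that
$V-\varepsilon\Phi$ is positive somewhere on $(0,T]\times\mathcal E$. The
function $\Phi$ tends to infinity when some $r_j$ tends to $0$ or $\infty$,
when $|\bx|\to\infty$, and at the tips as $t\to0$. At all other initial
points $V$ tends to zero. Hence $V-\varepsilon\Phi$ attains a positive
maximum with $t>0$. There are four cases.
\begin{itemize}
\item If $0<s<r_i$, then $(\partial_t-\partial_s^2)(V-\varepsilon\Phi)\ge0$,
which contradicts \eqref{P1}.
\item At the vertex all outward derivatives of $V-\varepsilon\Phi$ are
nonpositive, but their sum is $k\varepsilon$ by \eqref{P2}.
\item At a tip with $x_i\in D$ we may increase $r_i$ and vary $x_i$. So
$(\partial_{r_i}+\Delta_{x_i})(V-\varepsilon\Phi)\le0$, which contradicts
\eqref{P3}.
\item At a tip with $x_i\in\partial D$ we have $V=0$, so the maximum is not
positive.
\end{itemize}
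Thus $V\le\varepsilon\Phi$ for every $\varepsilon>0$, and $V=0$ by symmetry.

For existence, start $X^j$ at $x_j$ and $Y$ at $a$, and put
$\ell_j=r_j+\tau_j$. Let $\eta$ be the first time at which $Y$ reaches one
of the points $(j,\ell_j)$, and let $\xi=X^j(\tau_j)$ for the leg $j$ on
which this happens. Put $\hat f(j,c)=f(X^j(c-r_j))$ for $r_j<c<\ell_j$, and
$\hat f=0$ elsewhere on $\Star$. Define
\begin{equation}\label{Wdef}
W=\EE[(\varphi+\hat f)(Y_t);\,t<\eta]+\EE[g(t-\eta,\xi);\,\eta\le t].
\end{equation}
This is bounded, and nonnegative for nonnegative data. When $f=g=0$ it has
the form stated in (i), where $\Gamma$ is the expected transition density
of $Y$ killed at the points $(j,\ell_j)$.

Given the outer paths, \eqref{Wdef} is a bounded solution of the heat
equation on the truncated star, with the Kirchhoff condition. For $t>0$ and
$0\le s<r_i$, its derivatives obey bounds that do not depend on the outer
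paths. (At the vertex, reflect the sum over the legs evenly and the
differences between legs oddly.) Hence \eqref{P1} and \eqref{P2} hold for
$W$. Conditions \eqref{P4} and \eqref{P5} are immediate, and $W$ is
continuous at the initial points that are not tips.

For $t>0$, the variable $Y_t$ has a density and $\eta$ has no atom at $t$.
So the conditional expectation is continuous in $(t,a,\br)$, the exit times
and the stopped outer paths, as long as every $\ell_j>0$. The law of
$(\tau_j,X^j(\cdot\wedge\tau_j))$ is weakly continuous in
$x_j\in\overline D$. In $D$ this follows from the reflection coupling, and
on $\partial D$ from regularity. Thus $W$ is continuous for $t>0$. The same
argument gives (iii), since $\tau_j>0$ when $x_j\in D$.

It remains to check \eqref{P3}. Fix $t>0$, $a=(i,s)$, and all $(r_j,x_j)$
with $j\ne i$, and regard $W$ as a function of $r_i\ge s$ and $x_i\in D$.
Write $W=W'+W''$, where $W''$ is the contribution of $\hat f$ on leg $i$.
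The remaining terms involve leg $i$ only through $\ell_i$ and
$X^i(\tau_i)$. So $W'=\EE_{x_i}[\Psi(r_i+\tau_i,X^i(\tau_i))]$ for a
bounded $\Psi$, which we take to be zero when its first argument is at most
$s$. By \eqref{backward}, $(\partial_{r_i}+\Delta_{x_i})W'=0$.

Let $\vartheta(c,z)$ be the value of $\Gamma(t,a,(i,c);\br,\bx)$ when
$(r_i,x_i)$ is replaced by $(c,z)$. The Markov property of $X^i$ at time
$y$ gives
\[
W''=\int_0^\infty\!\!\int_Dp_D(y,x_i,z)f(z)\,\vartheta(r_i+y,z)\,dz\,dy .
\]
The function $\vartheta$ is continuous for $c\ge s$, and is at most
$(\pi t)^{-1/2}e^{-(c-s)^2/4t}$. By \eqref{caloric} it is locally Lipschitz
in $z$, uniformly in $c$. Extend it by $\vartheta(c,z)=\vartheta(s,z)$ for
$c<s$. Then $W''$ is a heat potential with a continuous source that is
locally Lipschitz in space. Such a potential is a classical solution
\cite[Chapter 1]{friedman}, so
$(\partial_{r_i}+\Delta_{x_i})W''=-f(x_i)\vartheta(r_i,x_i)$. At $r_i=s$
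this is \eqref{P3}.
\end{proof}

\begin{remark}
The half derivative is still visible in this problem. Take $k=2$ and
$f=\varphi=0$. Let $V_j$ be the Laplace transform in time of $W$ at the tip
of leg $j$. It depends on $\br$ only through $\ell=r_1+r_2$. With $\lambda$
the Laplace variable and $\mu=\sqrt\lambda$, solving \eqref{P1} in $s$ turns
\eqref{P3} into
\[
\partial_\ell V_1+\Delta_{x_1}V_1
=\mu\coth(\mu\ell)\,V_1-\frac{\mu}{\sinh(\mu\ell)}\,V_2 ,
\]
together with the equation obtained by exchanging the indices. As
$\ell\to\infty$, the coupling disappears and the first coefficient tends to
$\mu$, the symbol of $\partial_t^{1/2}$.
\end{remark}

The fourth order equation also survives for IBM, once the two halves of the
outer path are allowed to start at different points.

\begin{corollary}\label{ultra}
Let $k=2$, let $D$ be as in Theorem \ref{govern}, and let
$g\in C_b(\partial D)$. Put $H(t,x_1,x_2)=\EE[g(Z_\sigma);\sigma\le t]$,
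where $X^j$ starts at $x_j$. Then, in the sense of distributions,
\[
\partial_tH=(\Delta_{x_1}-\Delta_{x_2})^2H
\qquad\text{on }(0,\infty)\times D\times D.
\]
The survival probability satisfies the same equation.
\end{corollary}

\begin{proof}
Take $f=\varphi=0$ in \eqref{Wdef}, and identify $\Star$ with the line, leg
$1$ being positive. Then $W$ depends on $(s,\br)$ only through $r_1-s$ and
$r_2+s$, so $\partial_sW=(\partial_{r_2}-\partial_{r_1})W$. The argument
given for $W'$ shows that $\partial_{r_j}W=-\Delta_{x_j}W$ for $j=1,2$ and
all $-r_2<s<r_1$. Hence
$\partial_tW=\partial_s^2W=(\Delta_{x_1}-\Delta_{x_2})^2W$. Put $s=0$ and
let $\br\to0$. The survival probability is $1-H$ with $g=1$.
\end{proof}

Next we compute the killed law. For
$\lambda\in\mathbb C\setminus(-\infty,0]$ put $\mu=\lambda^{1/2}$ and
$S=\sum_{j=2}^k\coth(\mu\tau_j)$, and define
\[
v_n(x)=k\,\EE_x\Big[\frac{(S-1)^n}{(S+1)^{n+1}}\Big],
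\qquad w_n=h_{2n\mu}-h_{(2n+2)\mu}.
\]
Since $\re S\ge0$, the variable under the expectation has modulus at most
$1$. Note that $v_n=(-1)^n$ if $k=1$, and $v_n=w_n$ if $k=2$.

\begin{theorem}\label{series}
Let $D$ be any open set, and for $x\ne z$ in $D$ put
\begin{equation}\label{Kdef}
K(\lambda,x,z)=\frac1\mu\sum_{n=0}^\infty
v_n(x)\,R_{(2n+1)\mu}(x,z)\,w_n(z).
\end{equation}
For $\lambda>0$ and bounded Borel $f$, the function \eqref{udef} satisfies
\[
\int_0^\infty e^{-\lambda t}u(t,x)\,dt=\int_DK(\lambda,x,z)f(z)\,dz .
\]
The kernel $K$ is holomorphic in $\lambda$. If $|\arg\lambda|\le3\pi/4$,
$B(x,\delta)\cup B(z,\delta)\subset D$ and $|x-z|\ge4\delta$, then
\begin{equation}\label{Kbound}
|\partial_x^\gamma\partial_z^{\gamma'}K(\lambda,x,z)|
\le\frac{C^{|\gamma|+|\gamma'|+1}\gamma!\,\gamma'!}
{\delta^{d+|\gamma|+|\gamma'|}\,|\lambda|}\,
e^{-c|\lambda|^{1/4}|x-z|},
\end{equation}
where $C,c>0$ depend only on $d$ and $k$.
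\end{theorem}

\begin{proof}
Given the outer paths, the Green function of the killed process $Y$ solves
$v''=\lambda v$ on each leg and vanishes at the points $(j,\tau_j)$. Its
outward derivatives at the vertex sum to $-1$. Its value at $(1,y)$ is
therefore
\[
\frac{\sinh\mu(\tau_1-y)}{\mu\sinh(\mu\tau_1)\,(\coth(\mu\tau_1)+S)} .
\]
All legs contribute equally. Multiplying by $k$ and writing
$\tau_1=y+\tau'$, we get
\begin{equation}\label{Jrep}
\int_0^\infty e^{-\lambda t}u(t,x)\,dt
=\EE_x\int_0^{\tau_1}f(X^1(y))\,J_\lambda(y,\tau_1-y,S)\,dy,
\end{equation}
where
\[
J_\lambda(y,\tau',S)=\frac k\mu\,
\frac{e^{-\mu y}(1-e^{-2\mu\tau'})}{S+1-(S-1)e^{-2\mu(y+\tau')}} .
\]
By the Markov property at time $y$, the right side of \eqref{Jrep} has the
kernel
\begin{equation}\label{Krep}
\int_0^\infty p_D(y,x,z)\,\EE[J_\lambda(y,\tau',S)]\,dy .
\end{equation}
Here $\tau'$ is the exit time of a Brownian motion started at $z$, and is
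independent of $S$. Expand the denominator of $J_\lambda$ in a geometric
series. Since $|S-1|\le|S+1|$ and
$\sum_nG_{(2n+1)\re\mu}(x-z)<\infty$, we may integrate term by term, and
\eqref{Krep} equals \eqref{Kdef} whenever $\re\mu>0$. The series converges
locally uniformly in $\lambda$, so $K$ is holomorphic.

If $|\arg\lambda|\le3\pi/4$, then $\re\mu\ge c|\mu|$ and
$|1-e^{-2\mu\tau'}|\le C(1-e^{-2\tau'\re\mu})$. Hence
\begin{equation}\label{Jbound}
|J_\lambda|\le C|\mu|^{-1}e^{-y\re\mu}.
\end{equation}
Now apply \eqref{caloric} to both factors in \eqref{Krep}. Off the
diagonal, $p_D$ extends by zero to $y\le0$ as a solution of the heat
equation in $x$ and in $z$. On $B(x,\delta)\times B(z,\delta)$, at all
times up to $y$, it is at most $C\delta^{-d}e^{-c|x-z|^2/y}$. Leibniz' rule
and integration over $y$ give \eqref{Kbound}.
\end{proof}

If $\rd\setminus D$ is polar, then only the term $n=0$ of \eqref{Kdef} is
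present, and $K=\mu^{-1}G_\mu$. This is the transform of \eqref{free}.
Otherwise infinitely many resolvents appear, and we now show that no single
equation can account for all of them.

By \eqref{Kbound} and Laplace inversion, the killed process has a density
$q(t,x,z)$ off the diagonal. It vanishes to infinite order at $t=0$, and
for all real $\alpha$
\begin{equation}\label{invert}
\partial_t^\alpha\partial_x^\gamma q(t,x,z)
=\frac1{2\pi i}\int e^{\lambda t}\lambda^\alpha\,
\partial_x^\gamma K(\lambda,x,z)\,d\lambda .
\end{equation}
Here $\partial_t^\alpha$ is the Riemann--Liouville operator, which for
$\alpha>0$ agrees on $q$ with the Caputo derivative. The contour can be any
vertical line in the right half plane, and it can be bent to follow the
rays $\arg\lambda=\pm3\pi/4$ at infinity. Hence \eqref{invert} is real
analytic in $(t,x,z)$ for $t>0$ and $x\ne z$. Likewise $K$ is real analytic
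in $(\lambda,x,z)$. The next lemma exploits this.

\begin{lemma}\label{spread}
Let $D$ be a domain, and let $F_1,\dots,F_M$ be real analytic on
$\{(t,x,z):t>0,\ x,z\in D,\ x\ne z\}$. If the functions $F_i(t,x,\cdot)$
are linearly independent for one $(t,x)$, then they are linearly
independent for almost every $(t,x)$.
\end{lemma}

\begin{proof}
The determinant $\det[F_i(t,x,z_j)]$ is nonzero at some point of the set
$\{t>0,\ z_j\ne x\text{ for all }j\}$. Let $\Omega$ be the connected
component containing that point. It is the whole set if $d\ge2$, and is
determined by the signs of the $z_j-x$ if $d=1$. In either case $\Omega$
has a nonempty open section over every $(t,x)$. The determinant is nonzero
almost everywhere on $\Omega$, and Fubini's theorem finishes the proof.
\end{proof}

In what follows we put $b_n=\sqrt{2n}$ if $k=2$, and $b_n=0$ otherwise.

\begin{theorem}\label{nomemory}
Let $D$ be a domain whose complement is not polar. For almost every
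$(\lambda,x)\in(0,\infty)\times D$, the functions
$z\mapsto\partial_x^\gamma K(\lambda,x,z)$, where $\gamma$ runs over all
multi-indices, are linearly independent on $D\setminus\{x\}$.
\end{theorem}

\begin{proof}
Fix $m\ge1$. By Lemma \ref{spread}, it suffices to find one pair
$(\lambda,x)$ at which the functions with $|\gamma|\le m$ are independent.
We will take $\lambda$ large. The terms of \eqref{Kdef} then have
exponentially different sizes, so an approximation of the first term would
hide all the others. We avoid this by first reducing each term exactly to a
space of fixed finite dimension.

\smallskip
\emph{Step 1: choice of the point.} Let $A$ be the set of points all of
whose neighborhoods meet $\rd\setminus D$ in a nonpolar set. It is closed
and nonempty, and the rest of $\rd\setminus D$ is polar. Let $B_0$ be the
largest open ball, centered at a given point of $D$, that misses $A$. Take
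$\xi\in A\cap\partial B_0$. Adding the polar set $B_0\setminus D$ to $D$
does not change $K$, so we may assume $B_0\subset D$. Let $I$ be the first
half of the segment from the center of $B_0$ to $\xi$, and let $\be$ be its
direction. We claim that, uniformly for $x\in I$,
\begin{equation}\label{varadhan}
\nu^{-1/2}\log h_\nu(x)\to-|x-\xi|\qquad\text{as }\nu\to\infty .
\end{equation}
This is a version of Varadhan's formula \cite{varadhan}. The upper bound
follows by comparison with the exit time from the ball
$B(x,|x-\xi|)\subset D$. For the lower bound, note that the nonpolar
compact set $\overline{B(\xi,\varepsilon)}\setminus D$ carries a probability
measure $\pi_1$ with $G_1*\pi_1\le M<\infty$. For $\nu\ge1$, optional
stopping gives $G_\nu*\pi_1(x)\le Mh_\nu(x)$. The left side is at least
$\exp(-\sqrt\nu\,(|x-\xi|+\varepsilon+o(1)))$, and \eqref{varadhan}
follows.

Let $x_\nu\in I$ be arbitrary. By Harnack's inequality, the functions
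$h_\nu(x_\nu+\cdot/\sqrt\nu)/h_\nu(x_\nu)$ are precompact in
$C^\infty_{\rm loc}$ as $\nu\to\infty$. All limits have the form
\eqref{CLrep}. Hence $\psi_\nu=\nu^{-1/2}\,\be\cdot\nabla\log h_\nu$ is at
most $1+o(1)$, uniformly on $I$. By \eqref{varadhan} its mean over $I$
tends to $1$, and so $\psi_\nu\to1$ in $L^1(I)$. We can therefore choose
points $x_\mu\in I$ such that $\psi_{2n\mu}(x_\mu)\to1$ for
$1\le n\le m+1$ as $\mu\to\infty$. At these points every limiting measure
in \eqref{CLrep} satisfies $\int\omega\cdot\be\,d\pi_0=1$, so it is the
point mass at $\be$.

\smallskip
\emph{Step 2: rescaling.} Move $x_\mu$ to the origin and dilate space by
$\sqrt\mu$. Up to a constant factor, $K$ becomes
\[
\widetilde K(x,z)=\sum_{n\ge0}v_n(x)R_{2n+1}(x,z)w_n(z),
\]
where all functions now refer to the dilated domain and to $\lambda=1$.
This domain contains balls about $0$ whose radii tend to infinity. Put
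$\varepsilon_n=h_{2n}(0)$. Put $\eta_n=\varepsilon_n$ if $k=2$, and
$\eta_n=(1-2/k)^n$ otherwise. For $0\le n\le m$ we have
$\varepsilon_{n+1}/\varepsilon_n\to0$ by \eqref{varadhan}, and
\begin{equation}\label{limits}
\frac{w_n(z)}{\varepsilon_n}\to e^{\sqrt{2n}\,\be\cdot z},\qquad
\frac{v_n(x)}{\eta_n}\to e^{b_n\be\cdot x},\qquad
R_{2n+1}(x,z)\to G_{2n+1}(x-z).
\end{equation}
These limits hold locally uniformly with all derivatives, the last one off
the diagonal. The first comes from Step 1, as does the second when $k=2$.
When $k\ne2$, we have $S\to k-1$ in probability, and the derivatives of
$v_n$ tend to zero by \eqref{caloric}.

Let $\mathcal P$ be the space of real polynomials $P(\theta)$ on $\rd$ of
degree at most $m$, with any fixed norm. Let
$\mathcal H\subset\mathcal P$ consist of those of degree at most one in
$\theta_1$. By Leibniz' rule, for each $P\in\mathcal P$ there is
$P_n\in\mathcal P$ such that
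$P(\partial)[v_n\phi](0)=\eta_nP_n(\partial)\phi(0)$ for all smooth $\phi$.
By \eqref{limits}, $P_n\to P(\cdot+b_n\be)$. Let $T_nP\in\mathcal H$ be the
remainder of $P_n$ on division by $|\theta|^2-(2n+1)$. Since $R_{2n+1}$ is
annihilated by $\Delta_x-(2n+1)$, we have the exact identity
\begin{equation}\label{exact}
P(\partial_x)\widetilde K(0,z)=\sum_{n=0}^m\eta_n\varepsilon_n\,
\frac{w_n(z)}{\varepsilon_n}\,(T_nP)(\partial_x)R_{2n+1}(0,z)
+\mathcal R(z),
\end{equation}
where $\mathcal R$ is the contribution of all $n>m$.

Let $U=\{2<|z|<3\}$, and take $n>m$, $z\in U$ and $|\gamma|\le m$. Then
$0\le w_n(z)\le h_{2m+2}(z)\le C\varepsilon_{m+1}$. Interior estimates on
balls of radius $n^{-1/2}$, and \eqref{caloric} when $k\ne2$, give
\[
|\partial_x^\gamma R_{2n+1}(0,z)|\le Cn^{m/2}e^{-c\sqrt n},\qquad
|\partial^\gamma v_n(0)|\le Cn^{m/2}|\eta_m| .
\]
The constants do not depend on $n$ or on large $\mu$. Summing over $n$,
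\begin{equation}\label{tail}
\sup_U|\mathcal R|\le C|\eta_m|\,\varepsilon_{m+1}\|P\| .
\end{equation}

\smallskip
\emph{Step 3: two injective maps.} The linear map
$P\mapsto(T_0P,\dots,T_mP)$ converges as $\mu\to\infty$, and its limit is
injective. Indeed, a polynomial in the kernel of the limit vanishes on the
spheres $|\theta-b_n\be|^2=2n+1$ for $0\le n\le m$. Take a ray from $0$
with direction $\omega$ such that $c=\omega\cdot\be>0$. It meets these
spheres at the radii
\[
b_nc+\big(b_n^2c^2+2n+1-b_n^2\big)^{1/2},
\]
which increase strictly with $n$. So $P$ has $m+1$ zeros on each such ray,
and $P=0$.

Next, the map that sends $(H_0,\dots,H_m)\in\mathcal H^{m+1}$ to the
function
\begin{equation}\label{model}
\sum_{n=0}^me^{\sqrt{2n}\,\be\cdot z}\,
H_n(\partial_x)G_{2n+1}(x-z)\big|_{x=0}
\end{equation}
on $U$ is injective. Suppose that \eqref{model} vanishes on $U$. By
analyticity it vanishes for all $z\ne0$. For $z=\varrho\omega$ with
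$|\omega|=1$ and $\varrho\to\infty$, its $n$th term is
\[
\big(H_n(\sqrt{2n+1}\,\omega)+o(1)\big)
\exp\Big(\varrho\big(\sqrt{2n}\,\omega\cdot\be-\sqrt{2n+1}+o(1)\big)\Big).
\]
A nonzero element of $\mathcal H$ cannot vanish on a whole sphere about the
origin, as one sees by comparing the points $(\pm\theta_1,\theta')$. If
$d\ge2$, then for almost every $\omega$ the exponential rates are distinct
and no nonzero $H_n$ vanishes at $\sqrt{2n+1}\,\omega$. A dominant term
could not be cancelled, so all $H_n=0$. If $d=1$, then for each
$\omega=\pm1$ the terms are exact exponentials with distinct rates. Thus
$H_n(\pm\sqrt{2n+1})=0$, and again all $H_n=0$.

\smallskip
\emph{Step 4: conclusion.} Both maps are defined on finite dimensional
spaces. So their lower bounds persist for large $\mu$, by \eqref{limits}.
Also $|\eta_n|\varepsilon_n\ge|\eta_m|\varepsilon_m$ for $n\le m$. Now
\eqref{exact} and \eqref{tail} give
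\[
\sup_U|P(\partial_x)\widetilde K(0,\cdot)|
\ge c\sum_{n=0}^m|\eta_n|\varepsilon_n\|T_nP\|-\sup_U|\mathcal R|
\ge|\eta_m|\,(c'\varepsilon_m-C\varepsilon_{m+1})\|P\| .
\]
For large $\mu$ this is positive for every $P\ne0$, which is the required
independence.
\end{proof}

Consider now a general linear equation with memory,
\begin{equation}\label{memory}
\sum_{|\gamma|\le m}\big(M_\gamma(\cdot,x)*\partial_x^\gamma u(\cdot,x)\big)(t)
=\sum_{|\gamma|\le m}N_\gamma(t,x)\,\partial^\gamma f(x).
\end{equation}
The convolution is in time. The $M_\gamma(\cdot,x)$ are Laplace
transformable distributions supported in $[0,\infty)$, and the $N_\gamma$
are arbitrary. This form includes both equations in \eqref{free}. It also
includes time derivatives of any integer, fractional, distributed or
space-dependent order.

\begin{corollary}\label{dichotomy}
Let $D$ be a domain. If $\rd\setminus D$ is polar, then \eqref{udef} solves
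\eqref{free} for all $f\in C_c^\infty(D)$. Otherwise, for almost every
$x\in D$, an equation \eqref{memory} that holds at $x$ for all
$f\in C_c^\infty(D)$ has $M_\gamma(\cdot,x)=0$ for every $\gamma$.
\end{corollary}

\begin{proof}
In the first case $\sigma=\infty$ almost surely. In the second, take $f$
vanishing near $x$. Then the right side of \eqref{memory} is zero, and
$u(\cdot,x)$ vanishes to infinite order at $t=0$. Taking Laplace transforms
gives
$\sum_\gamma\tilde M_\gamma(\lambda,x)\,\partial_x^\gamma K(\lambda,x,z)=0$
for all $z\ne x$ and all large $\lambda$. By Theorem \ref{nomemory}, for
almost every $x$ the holomorphic functions $\tilde M_\gamma(\cdot,x)$
vanish at almost every large $\lambda$, and hence identically.
\end{proof}

Equations whose coefficients depend on time cannot be treated in this way,
and need an argument at fixed $t$. We first give it for the half line.

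\begin{lemma}\label{halfline}
Let $D=(0,\infty)$ and fix $t,x>0$. The functions
$z\mapsto\partial_t^\alpha\partial_x^jq(t,x,z)$, for $\alpha\in\rr$ and
integers $j\ge0$, are linearly independent on $(x,\infty)$.
\end{lemma}

\begin{proof}
Suppose that a finite sum
$\sum c_{\alpha j}\partial_t^\alpha\partial_x^jq(t,x,z)$ vanishes for all
$z>x$. Put $\zeta=\lambda^{1/4}$ and $\kappa_l=\sqrt l+\sqrt{l+1}$. Here
$h_\nu(z)=e^{-\sqrt\nu z}$, and
$R_\nu(x,z)=\nu^{-1/2}\sinh(\sqrt\nu x)e^{-\sqrt\nu z}$ for $z>x$. By
\eqref{Kdef} and \eqref{invert}, for every $\beta\ge1$
\begin{equation}\label{vanish}
\int_{\re\lambda=\beta}e^{\lambda t}\sum_{n\ge0}Q_n(\lambda)
\big(e^{-\kappa_{2n}\zeta z}-e^{-\kappa_{2n+1}\zeta z}\big)\,d\lambda=0,
\end{equation}
where
\[
Q_n(\lambda)=\frac{\zeta^{-3}}{\sqrt{2n+1}}\sum c_{\alpha j}\lambda^\alpha\,
\partial_x^j\big[v_n(x)\sinh(\sqrt{2n+1}\,\zeta x)\big].
\]
By \eqref{caloric} there are constants $C$ and $M$ such that
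\begin{equation}\label{Qbound}
|Q_n(\lambda)|\le C\big((n+1)|\lambda|\big)^Me^{\sqrt{2n+1}\,x\re\zeta}
\quad\text{for }|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4 .
\end{equation}
Put $z_0=x+1$. Since $\kappa_{2n}\ge\sqrt{2n+1}$, we have
$\sum_n|Q_n(\lambda)|e^{-\kappa_{2n}z_0\re\zeta}\le Ce^{-c|\lambda|^{1/4}}$
in the same region. This bound justifies the interchanges and contour
shifts below.

We claim that all $Q_n$ vanish identically. If not, let $n$ be the first
index with $Q_n\not\equiv0$. Put $\kappa=\kappa_{2n}$, and fix $\kappa'$
with $\kappa<\kappa'<\kappa_{2n+1}$. For large $\theta$ put
$\lambda_\theta=(\theta/\kappa)^4$, and take $\beta>\lambda_\theta$.
Multiply \eqref{vanish} by $e^{\theta(z-z_0)}$ and integrate over $z>z_0$.
This is allowed because $\re\zeta\ge(\re\lambda)^{1/4}$. It replaces each
$e^{-\kappa_l\zeta z}$ by
$e^{-\kappa_l\zeta z_0}/(\kappa_l\zeta-\theta)$.

Now move the contour to the line $\re\lambda=(\theta/\kappa')^4$. The only
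pole crossed is that of the term $l=2n$, at $\lambda_\theta$. On the new
line, $|\kappa_l\zeta-\theta|\ge c\theta$ for all $l\ge2n$. For $l>2n$ this
holds because $\re\zeta\ge\theta/\kappa'$, and for $l=2n$ by scaling. The
residue theorem gives
\[
\lambda_\theta^{3/4}\,e^{\lambda_\theta t-\theta z_0}\,|Q_n(\lambda_\theta)|
\le Ce^{(\theta/\kappa')^4t}.
\]
Since $\kappa'>\kappa$, we get $Q_n(\lambda)=O(e^{-c\lambda})$ as
$\lambda\to+\infty$.

By \eqref{Qbound}, for large $L$ the function
$\Xi(w)=Q_n(\lambda)e^{-L\lambda^{1/4}}$, with $\lambda=2+w^{3/2}$, is
bounded and continuous on $\re w\ge0$ and holomorphic inside. It decays
faster than any exponential along the positive axis. For every $N>0$, apply
the Phragm\'en--Lindel\"of theorem to $e^{Nw}\Xi(w)$, first in the two
quadrants and then in the half plane. This gives
$|e^{Nw}\Xi(w)|\le\sup|\Xi|$. Letting $N\to\infty$ yields $\Xi\equiv0$, a
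contradiction. The claim is proved.

Finally, for $\lambda>0$ scaling gives $v_n(x)=V_n(\zeta x)$. As
$y\to\infty$, the function $e^{b_ny}V_n(y)$ tends to a nonzero constant,
and its derivatives tend to zero, all exponentially fast. This is explicit
for $k=1,2$. For $k\ge3$ we have
$|V_n(y)-(1-2/k)^n|\le C\,\EE_y[e^{-2\tau}]=Ce^{-\sqrt2y}$. The statement
about derivatives then follows by interpolation, since they are bounded on
$[1,\infty)$ by \eqref{caloric}. Thus $Q_n\equiv0$ implies
\[
\sum c_{\alpha j}\big(\sqrt{2n+1}-b_n\big)^j\zeta^{4\alpha+j}
=O(e^{-c\zeta})\qquad\text{as }\zeta\to+\infty .
\]
The coefficient of each power of $\zeta$ must vanish. That coefficient is a
polynomial in $\sqrt{2n+1}-b_n$, and these numbers are distinct for
$n=0,1,2,\dots$. Hence all $c_{\alpha j}=0$.
\end{proof}

Say that $D$ has a \emph{tangent plane} at $\xi\in\partial D$ if, after a
rotation, the following holds for every $\varepsilon>0$ and all small
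$\varrho>0$:
\[
B(\xi,\varrho)\cap\{x_d>\xi_d+\varepsilon\varrho\}
\subset D\cap B(\xi,\varrho)\subset\{x_d>\xi_d-\varepsilon\varrho\}.
\]
Every Lipschitz domain has such a point, by Rademacher's theorem. The idea
of producing arbitrary derivatives at a point from boundary asymptotics
appears, for the fractional Laplacian, in Dipierro, Savin and Valdinoci
\cite{DSV}.

\begin{theorem}\label{nopde}
Let $D$ be a domain with a tangent plane at some boundary point, and let
$\Lambda$ be a finite set of pairs $(\alpha,\gamma)$, with $\alpha\in\rr$
and $\gamma$ a multi-index. For almost every $(t,x)\in(0,\infty)\times D$,
the map
\[
f\longmapsto
\big(\partial_t^\alpha\partial_x^\gamma u(t,x)\big)_{(\alpha,\gamma)\in\Lambda}
\]
sends $C_c^\infty(D\setminus\{x\})$ onto $\rr^\Lambda$.
\end{theorem}

\begin{proof}
Surjectivity is equivalent to linear independence of the functions
$\partial_t^\alpha\partial_x^\gamma q(t,x,\cdot)$. By Lemma \ref{spread} it
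suffices to prove this at one point $(t,x)$.

First let $D$ be the half space $\mathbb H=\{x_d>0\}$. Write $x=(x',x_d)$
and $\gamma=(\gamma',j)$, and suppose that there is a nontrivial linear
relation with coefficients $c_{\alpha\gamma'j}$. The density depends on
$x'$ and $z'$ only through $z'-x'$. For $z_d>x_d$, integrate the relation
against $e^{i\theta\cdot(z'-x')}\,dz'$, as \eqref{Kbound} permits. We get
\[
\sum c_{\alpha\gamma'j}\,(i\theta)^{\gamma'}\,
\partial_t^\alpha\partial_{x_d}^j\hat q(t,x_d,z_d;\theta)=0 ,
\]
where $\hat q$ is the partial Fourier transform. These derivatives of
$\hat q$ are continuous in $\theta$, and at $\theta=0$ they are those of
the density for the half line. Let $l$ be the least value of $|\gamma'|$
with a nonzero coefficient. Replace $\theta$ by $\varepsilon\theta$, divide
by $\varepsilon^l$, and let $\varepsilon\to0$. Lemma \ref{halfline} gives
$\sum_{|\gamma'|=l}c_{\alpha\gamma'j}\theta^{\gamma'}=0$ for all
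$\alpha,j,\theta$. This is a contradiction, so independence holds for
$\mathbb H$ at every $(t,x)$.

In general, let $D_\varrho=(D-\xi)/\varrho$. For a Brownian motion started
in $\mathbb H$, the exit time from $D_\varrho$ converges almost surely to
the exit time from $\mathbb H$ as $\varrho\to0$. This is because the path
enters $\{x_d<0\}$ immediately after leaving $\mathbb H$. The right side of
\eqref{Jrep} equals $\int Kf\,dz$ for complex $\lambda$ too. By
\eqref{Jbound} it converges, for $f\in C_c(\mathbb H)$ and
$|\arg\lambda|\le3\pi/4$, to the corresponding quantity for $\mathbb H$.
The bounds \eqref{Kbound} do not depend on the domain. So the kernels $K$
converge off the diagonal with all spatial derivatives, and by dominated
convergence so do the functions \eqref{invert}.

Independence for $\mathbb H$ is witnessed by a nonzero determinant at
finitely many points $z_j$. That determinant remains nonzero for
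$D_\varrho$ when $\varrho$ is small. Passing back to $D$ rescales space by
$\varrho$ and time by $\varrho^4$, which multiplies each function by a
nonzero constant. This gives the required point for $D$.
\end{proof}

\begin{corollary}
Let $D$ and $\Lambda$ be as in Theorem \ref{nopde}, and let $\mathcal F$ be
any function. Suppose that for all $f\in C_c^\infty(D)$ the function
\eqref{udef} satisfies
\[
\mathcal F\Big(t,x,
\big(\partial_t^\alpha\partial_x^\gamma u(t,x)\big)_{\Lambda},
\big(\partial^\gamma f(x)\big)_{|\gamma|\le m}\Big)=0 .
\]
Then $\mathcal F(t,x,\cdot,0)$ vanishes identically for almost every
$(t,x)$. In other words, the equation says nothing about $u$ away from the
support of $f$.
\end{corollary}

\begin{proof}
Apply the equation to functions $f$ that vanish near $x$, and use Theorem
\ref{nopde}.
\end{proof}

We close with the limits of these results. Theorem \ref{nomemory} needs no
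condition on the boundary, but our proof of Theorem \ref{nopde} needs one
tangent plane, and we do not know how to remove that hypothesis. Both
theorems concern the killed law \eqref{udef}. They do not address the exit
law by itself, nor equations that are nonlocal in space. We have also not
shown that the number of additional variables in Theorem \ref{govern} is
the smallest possible. Finally, we have treated only Brownian outer paths,
finite in number. The derivation of the Laplace transform in Theorem
\ref{series} uses nothing about them beyond continuity and the Markov
property, and it is natural to expect the remaining results to extend to
diffusions with analytic coefficients.

\end{document}
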